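\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[titletoc,page]{appendix}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\dg}{^{\circ}}
\newcommand{\LFS}{\mathrm{LFS}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{\Large Size-Optimal 2D Delaunay Meshes with Optimal Angle Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delaunay refinement is known to give size-optimal meshes of a planar
straight line graph (PSLG) for every minimum angle below $30\dg$. I show
that the true limit is $360\dg/7\approx51.43\dg$, and that the
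corresponding limit for the maximum angle is $72\dg$. Let $I$ be an
interval that contains $[360\dg/7,72\dg]$. A PSLG has a mesh with all
angles in $I$ if and only if each of its input angles can be filled by
corners of triangles with angles in $I$. In that case it has such a mesh
that is size optimal, nonobtuse, and truly Delaunay. In particular, every
PSLG with smallest angle $\phi$ has a size-optimal mesh with all angles in
$[\min(\phi,45\dg),90\dg]$, and another with no angle above
$\max(72\dg,90\dg-\phi/2)$. If $I$ does not contain $[360\dg/7,72\dg]$,
size optimality fails even for two points in an equilateral triangle. The
algorithm replaces the elements of a coarse mesh by templates from a finite
table. The templates come from rational approximation in the complex plane,
and the constants in the size bounds are not explicit.
\end{abstract}

\section{Introduction}

A mesh generator for the finite element or the finite volume method is asked
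for two things. The triangles should be close to equilateral, and they should
be no smaller than the input requires. Delaunay refinement provides both for
a planar straight line graph (PSLG), but only for modest angle bounds.
Sastry~\cite{Sastry} obtained size-optimal meshes for every minimum angle
below $30\dg$, apart from triangles across small input angles, with a bound
on the maximum angle that approaches $120\dg$. Much better angles are known
for simple polygons if the size of the mesh is ignored~\cite{BishopOpt}. In
this paper, I determine which angle bounds are compatible with size
optimality for PSLGs.

One obstruction is evident. If all angles of a mesh lie in an interval $I$,
then each input angle is a sum of angles of triangles of that kind. For
instance, a right angle in the input rules out every minimum angle above
$45\dg$. My main result, Theorem~\ref{thm:main}, says that there is no other
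obstruction, either to the existence of a mesh or to its size optimality,
provided that $I$ contains
\[
  J=\left[\frac{360\dg}{7},\,72\dg\right].
\]
The end points of $J$ are allowed. Theorem~\ref{thm:sharp} shows that neither
end point can be improved.

The meshes have their angles in $J$ everywhere except close to the input
angles that do not permit it. For example, I can arrange that every triangle
with an angle below $45\dg$ lies inside an input angle $\alpha<45\dg$, near
its apex, and has its angles between $\alpha$ and $90\dg-\alpha/2$. A point
set inside an equilateral triangle has a size-optimal mesh with all its
angles in $J$.

The algorithm starts from any mesh of bounded quality, such as the output of
Delaunay refinement. It advances a front through a few shells around each
vertex and cuts the rest of the domain into polygons with prescribed boundary
vertices. The main task is to mesh such a polygon without adding a vertex to
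its boundary. I do this by cutting off its corners until they are nearly
equilateral and then approximating the boundary data by a rational function.
The zeros and poles of that function become the vertices of degree seven and
five. Section~2 reviews earlier work, and Section~3 fixes the notation.
Section~4 describes the algorithm, and Section~5 analyzes it.

\section{Related Work}

\subsection{Size-Optimal Meshes}

Bern, Eppstein, and Gilbert~\cite{BEG} gave the first size-optimal meshes.
For point sets, their quadtree method achieves angles between $36\dg$ and
$80\dg$. For PSLGs, Ruppert~\cite{Ruppert} proved size optimality of Delaunay
refinement up to a minimum angle of about $20.7\dg$. Miller, Pav, and
Walkington~\cite{MPW,Pav} raised this to about $26.45\dg$ and admitted
arbitrary input angles. Across an input angle $\phi$, their lower bound is
$\arctan(\sin\phi/(2-\cos\phi))$. Sastry~\cite{Sastry} reached every angle
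below $30\dg$ by splitting the segments in advance, in proportion to the
local feature size. I know of no larger guarantee for size-optimal meshes of
PSLGs. Shewchuk~\cite{Shewchuk} showed that a small input angle can force new
small angles into the mesh, so some exceptional triangles are unavoidable.

\subsection{Optimal Angles without Size Bounds}

Gerver~\cite{Gerver} used conformal maps to dissect polygons into nearly
equilateral triangles. Bishop~\cite{BishopOpt} computed the optimal upper and
lower angle bounds for triangulating any simple polygon. For example, a
polygon with smallest angle $\phi\le36\dg$ has a triangulation with angles in
$[\phi,90\dg-\phi/2]$. He does not address the number of triangles. For
PSLGs, Bishop~\cite{BishopPSLG} proved that there is a fixed $\theta>0$ such
that all angles can be kept in $[\theta,90\dg-\theta/2]$, except in triangles
that contain a vertex with an input angle below $\theta$. I obtain the sharp
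bounds for PSLGs, together with size optimality. In one respect the result
of~\cite{BishopPSLG} is stronger than mine: my exceptional triangles are near
the sharp vertex, but they need not contain it.

Several ingredients below are borrowed. Colin de Verdi\`ere and
Marin~\cite{CdVM} constructed almost equilateral triangulations of closed
surfaces from differentials of order six, perturbed to have rational periods;
see~\cite{Wasserman} for a recent use. Steps 3--5 in the proof of
Lemma~\ref{lem:fill} adapt their method. Power maps at vertices of degree
five and seven, and the counting argument that makes $72\dg$ and $360\dg/7$
critical, also appear in~\cite{BishopOpt}. Concentric shells around input
vertices go back to Ruppert~\cite{Ruppert}. What I add is a way to prescribe
all boundary vertices of a polygon, a treatment of the vertices at which
several input angles meet, and the reduction to finitely many templates.

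\section{Background}

\subsection{Meshes and Input Angles}

A PSLG $X$ consists of finitely many vertices and of segments between them
that meet only at common end points. It comes with a \emph{domain}
$\Omega\supset X$, a compact set that is the closure of its interior and
whose boundary is a union of segments of $X$. Holes, interior segments, and
isolated vertices are allowed. A \emph{mesh} of $X$ is a triangulation of
$\Omega$, with triangles meeting in common edges or vertices, in which every
vertex of $X$ is a vertex and every segment is a union of edges. It is an
\emph{$I$-mesh} if all its angles lie in the closed interval $I$. It is
\emph{truly Delaunay} if no open circumdisk contains a vertex.

Near a vertex, the segments cut $\Omega$ into \emph{sectors}, whose angles are
the \emph{input angles}. An isolated vertex has one sector of $360\dg$. An
angle $\psi$ is \emph{admissible} for $I=[a,b]$ if it occurs in a triangle
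with all angles in $I$. Averaging the other two angles shows that this holds
exactly when $\psi\in I$ and $90\dg-\psi/2\in I$. So the admissible angles
form the interval
\begin{equation}\label{eq:adm}
  \bigl[\max(a,180\dg-2b),\ \min(b,180\dg-2a)\bigr].
\end{equation}
I write $I(\psi)$ for the smallest interval that contains $J$, $\psi$, and
$90\dg-\psi/2$. Note that $I(\psi)=J$ for $\psi\in J$.

\subsection{Two Notions of Size Optimality}

The local feature size $\LFS(x)$ is the radius of the smallest disk centered
at $x$ that meets two disjoint vertices or segments of $X$. It is
$1$-Lipschitz. A mesh is \emph{$\gamma$-graded} if every edge is at least
$\gamma$ times as long as the local feature size at its end points. This is
the meaning of size optimality in~\cite{Sastry}. The other usual meaning is
that the number of triangles is within a constant factor of the least
possible for the given minimum angle. I prove both. The first uses the
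following result, and the second needs no earlier meshing theorem.

\begin{fact}[Miller, Pav, and Walkington~\cite{MPW,Pav}]\label{fact:mpw}
For every $\phi>0$ there are $\theta_0,\gamma_0>0$ such that every PSLG whose
domain is a square and whose input angles are at least $\phi$ has a
$\gamma_0$-graded mesh with all angles at least $\theta_0$.
\end{fact}

\subsection{The Distortion of a Triangle}

I identify the plane with $\mathbb{C}$ and put $\zeta=e^{i\pi/3}$. A point
$\tau$ of the upper half-plane stands for the shape of the triangle
$(0,1,\tau)$. Its \emph{distortion} $d(\tau)$ is the hyperbolic distance from
$\tau$ to $\zeta$. Relabeling or reflecting the triangle acts by isometries
that fix $\zeta$, so the distortion depends only on the triangle. For
$\tau=e^{x+iA}$, the usual distance formula gives
\begin{equation}\label{eq:cosh}
  \cosh d(\tau)-1=\frac{\cosh x-\cos(A-60\dg)}{\sin60\dg\,\sin A}.
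\end{equation}
The hyperbolic length element is at least $|dA|/\sin A$. Hence every angle
$A$ of a triangle of distortion $d$ satisfies
$|\log(\tan(A/2)/\tan30\dg)|\le d$. In particular, the angles lie in
\begin{equation}\label{eq:angles}
  [51.9\dg,68.8\dg]\ \text{ if } d\le0.17,\qquad
  [49\dg,72\dg]\ \text{ if } d\le0.227,\qquad
  [44\dg,79\dg]\ \text{ if } d\le0.34.
\end{equation}

\subsection{Weighted Polygons and Fans}

A \emph{weighted polygon} is a simple polygon $P$, oriented counterclockwise,
with a positive rational \emph{weight} $m_e$ on each side $e$. Angles of
$180\dg$ are allowed. The \emph{spacing} of $e$ is $|e|/m_e$. An
\emph{$N$-triangulation} of $P$ is a triangulation whose boundary vertices
are exactly the points that divide each side $e$ into $Nm_e$ equal parts. A
statement holds \emph{for sufficiently divisible $N$} if it holds for all
positive multiples of some integer.

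At a corner of $P$, let $u$ point along the outgoing side, and let $u^*$
point back along the incoming side, each having the spacing of its side as
its length. A \emph{fan} at the corner is a sequence of shapes
$\tau_1,\dots,\tau_n$ with $1\le n\le4$ such that
\[
  \tau_1\cdots\tau_n=u^*/u
  \qquad\text{and}\qquad
  \arg\tau_1+\dots+\arg\tau_n=\text{the interior angle}.
\]
Thus triangles of these shapes fill the corner and match both spacings. The
distortion of the fan is $\max_i d(\tau_i)$.

A \emph{regular star} is a regular pentagon or heptagon that is triangulated
from its center. Its angles are $72\dg$ and $54\dg$, or $360\dg/7$ and
$450\dg/7$, so they lie in $J$.

\section{The Refinement Algorithm}\label{sec:alg}

The input is a mesh $\T_0$ of $X$ with all angles at least $\theta_0$,
together with an integer $k$ for each input angle $\alpha$ such that
\begin{equation}\label{eq:psi}
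  \theta_0\le\psi:=\alpha/k\le90\dg.
\end{equation}
The Steiner vertices of $\T_0$ are treated as input vertices. Their sectors
measure $180\dg$ or $360\dg$ and receive $\psi=60\dg$. An edge of $\T_0$ is
\emph{constrained} if it lies on a segment of $X$ and \emph{free} otherwise.
A vertex at which $\Omega$ is pinched is treated as several vertices, one for
each edge-connected group of triangles around it. In this section and in the
proof of Theorem~\ref{thm:refine}, $C$ and $c$ are positive constants that
depend only on $\theta_0$.

The algorithm has five steps.
\begin{enumerate}
\item Round $\T_0$ to a \emph{model} with finitely many local configurations.
\item Advance a front around each vertex of the model.
\item Cut the rest of the model into weighted polygons.
\item Triangulate the polygons.
\item Move the result back to $\Omega$.
\end{enumerate}

Step 2 uses one sequence of radii for all inputs. Put $q=19/20$, $r_0=0$, and
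$r_1=1$, and for $j\ge1$ put
\[
  \sigma_j=r_j/j,\qquad \Delta_j=q^{j-1}\sigma_j,\qquad r_{j+1}=r_j+\Delta_j .
\]
Then $r_j\le\exp\sum_i q^{i-1}/i=(1-q)^{-1/q}<24$. Moreover,
\begin{equation}\label{eq:sigma}
  \frac{\sigma_{j+1}}{\sigma_j}=\frac{j+q^{j-1}}{j+1}\in[q,1],
  \qquad\text{so}\qquad \frac{\Delta_{j+1}}{\Delta_j}\in[q^2,q].
\end{equation}
The \emph{depth} of a sector is the least $K\ge1$ with
$q^{K-1}\le2\sin(\psi/2)$. By~\eqref{eq:psi}, $K\le C$.

\subsection{The Rounding of the Coarse Mesh}

For a vertex $v$, let $\ell_v$ be the largest power of two that does not
exceed any altitude of a triangle at $v$. There are at most $360\dg/\theta_0$
such triangles, and consecutive ones share an edge. So all their sides have
lengths between $\ell_v$ and $C\ell_v$.

Let $\eta$ be a small power of two, to be chosen in terms of $\theta_0$. Move
each vertex $v$ to a nearest point $v'$ of the grid $\eta\ell_v\Z^2$. The
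moved triangles, glued as in $\T_0$, form the model. Unrelated parts of the
model might overlap in the plane. This is harmless because all operations are
local.

The \emph{type} of $v'$ records its edges and triangles, scaled by
$1/\ell_v$, which edges are constrained, and the numbers $k$ and $K$ of each
sector. The type of an edge or a triangle records the types of its vertices,
the ratios of their numbers $\ell_v$, and its position at each of them. The
grids are nested, so there are finitely many types for given $\theta_0$ and
$\eta$. Every choice below is made once for each type and is then copied by
translation and scaling.

\subsection{The Advancing Front at a Vertex}\label{sec:tips}

Divide each sector at $v'$ into $k$ equal \emph{wedges}, starting from the
positive $x$-direction if $v$ is isolated. Their angle $\psi'$ satisfies
$|\psi'-\psi|\le C\eta$. Take $v'$ as the origin and $\ell_v/1000$ as the
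unit of length. For a wedge bounded by unit vectors $e_0$ and $e_1$, put
$p_{0,0}=0$ and
\[
  p_{j,i}=\sigma_j\bigl((j-i)e_0+ie_1\bigr)\qquad(1\le j\le K,\ 0\le i\le j).
\]
These points divide the chord from $r_je_0$ to $r_je_1$ into $j$ equal parts.
The \emph{tip} of the wedge consists of the triangles
\[
  (p_{j,i},p_{j+1,i},p_{j+1,i+1})\ \ (0\le i\le j<K),\qquad
  (p_{j,i},p_{j+1,i+1},p_{j,i+1})\ \ (0\le i<j<K).
\]
The last chord is the \emph{base} of the tip. It gets weight $K$, so its
spacing is $2\sigma_K\sin(\psi'/2)$. Neighboring tips match along their
common ray, even if their depths differ, because they use the same radii.

\subsection{The Splitting of the Edges}\label{sec:split}

At each end $v'$ of a constrained edge, cut the edge at the distances
$r_1,\dots,r_{K^*+1}$, where $K^*$ is the largest depth at $v$. Give each of
these pieces weight $1$. Cut the middle of the edge into enough pieces, with
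rational weights, that consecutive spacings differ by a factor of at most
$q^{-2}$. By~\eqref{eq:sigma}, this then holds along the whole edge.

A free edge leaves the tips at each of its ends through a single point of a
base. Discard the parts inside the tips. Within a tiny disk around each exit
point, replace the edge by a simple polygonal arc outside the tips. The arc
starts at an interior point of a base that divides the base in a rational
ratio, leaves the base at $60\dg$, and turns by at most $1\dg$ at each bend.
A fine polygonal approximation of a smooth arc will do. The disks for
different edges are chosen to be disjoint. Cut the resulting path into pieces
with rational weights, so that consecutive spacings differ by a factor of at
most $q^{-2}$ and each end piece has the spacing of the base that it touches.

The tips and these paths leave one weighted polygon $P_T$ for each triangle
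$T$ of $\T_0$. Its corners are of four kinds, and I give each a fan. Put
\begin{equation}\label{eq:tau}
  \tau=\left(\frac{2\sin(\psi'/2)}{q^{K-1}}\right)^{1/2}e^{i(45\dg+\psi'/4)} .
\end{equation}
\begin{enumerate}
\item[(a)] A base meets a constrained edge. The angle is $90\dg+\psi'/2$, and
the spacings are $2\sigma_K\sin(\psi'/2)$ and $\Delta_K$. The fan is two
copies of $\tau$ or two copies of its mirror image $1/\bar\tau$.
\item[(b)] Two bases meet. The angle is $180\dg+\psi'$, and the spacings are
equal. The fan is two copies of $\tau$ and two of $1/\bar\tau$.
\item[(c)] A path meets a base. The fan is one or two equilateral triangles.
\item[(d)] Two pieces of an edge or a path meet. The fan is three copies of
one shape $e^{x+iA}$ with $|x|\le\frac23\log(1/q)$ and
$|A-60\dg|\le\frac13\dg$. Its distortion is below $0.1$ by~\eqref{eq:cosh}.
\end{enumerate}

\subsection{The Templates}\label{sec:templates}

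Lemmas~\ref{lem:cut} and~\ref{lem:front} below give each $P_T$ an
$N$-triangulation for sufficiently divisible $N$. Fix one $N$ that works for
all types, and fix one $N$-triangulation for each type. Divide every triangle
of every tip into $N^2$ similar triangles. The pieces agree along their common
boundaries, so they form a mesh of the model.

\subsection{The Return to the Input}\label{sec:return}

Let $H_0$ be the map from the model to $\Omega$ that is affine on each coarse
triangle and sends each $v'$ to $v$. Divide the sectors at $v$ into $k$ equal
wedges too. Let $L_v$ send $v'$ to $v$ and map each wedge at $v'$ affinely
onto the corresponding wedge at $v$, preserving length along the bounding
rays. Let $\chi_v$ be a radial cutoff function on the model that is $1$
within $\ell_v/10$ of $v'$, is $0$ beyond $\ell_v/5$, and has gradient at
most $20/\ell_v$. Put
\[
  H=H_0+\sum_v\chi_v\,(L_v-H_0).
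\]
Move every mesh vertex $z$ to $H(z)$, with one exception. If $z$ is an outer
vertex of a regular star with center $p$, move it to $H(p)+(z-p)$. The output
$\T$ consists of the straight triangles on the moved vertices.

\section{An Analysis of the Algorithm}

I first triangulate weighted polygons whose fans are almost equilateral, and
then polygons with more general fans. Next I bound the angles in and near the
tips. The theorems follow in Sections~\ref{sec:thms} and~\ref{sec:sharp}. Two
elementary lemmas are deferred to the appendix.

\subsection{Polygons with Almost Equilateral Fans}

\begin{lemma}\label{lem:fill}
There is an absolute constant $\delta_0>0$ with the following property. Let
$P$ be a weighted polygon with a fan of distortion at most $\delta_0$ at each
corner. For sufficiently divisible $N$, it has an $N$-triangulation in which
every triangle either belongs to a regular star or has its angles in
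$[54\dg,66\dg]$. The stars are disjoint from one another and from
$\partial P$.
\end{lemma}

\begin{proof}
Call a locally Lipschitz map $w$ \emph{$\delta$-conformal} if every point has
a neighborhood on which $\|Dw-\lambda\|\le\delta|\lambda|$ almost everywhere,
for some complex $\lambda\ne0$. For $\delta<1$, such a map is an
orientation-preserving local homeomorphism. A conformal change of the
variable increases $\delta$ by an arbitrarily small amount at most. I will
cover $P$, minus finitely many points, by $\delta$-conformal charts, and then
pull back a triangular lattice.

\medskip\noindent\emph{Step 1: a chart along the boundary.}
Number the sides $e_j$, $j\in\Z$, going around $\partial P$ infinitely often.
Choose $g_0\in\mathbb{C}$ so that multiplication by $g_0$ takes the vector
$e_0$ to the positive number $m_{e_0}$. Put
$g_{j+1}=g_j\prod_i(\tau_i/\zeta)$, where the product is over the fan between
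$e_j$ and $e_{j+1}$. Define $w$ on the unrolled boundary by $dw=g_j\,dz$ on
$e_j$, with $w=0$ at one corner. By the definition of a fan, $w$ maps each
side $e$ to a segment of length $m_e$ whose direction is a power of $\zeta$.
So the corners are mapped into the field $\Q(\zeta)$, and one turn around
$\partial P$ replaces $w$ by
\begin{equation}\label{eq:hol}
  \rho w+t,\qquad\text{where }\rho^6=1\text{ and }t\in\Q(\zeta).
\end{equation}

Extend $w$ near the corner $z_j$ between $e_j$ and $e_{j+1}$ by
$w(z_j)+(z-z_j)G(\arg(z-z_j))$. Here $G$ equals $g_j$ and $g_{j+1}$ in the
directions of the two sides and is linear in the angle between them. For
small $\delta_0$, the interior and exterior angles both exceed $1/2$ radian,
and $g_{j+1}/g_j=1+O(\delta_0)$. So the derivative of this extension is
within $O(\delta_0)|g_j|$ of $g_j$. Along each side, blend the extensions
from its two ends with a smooth cutoff function that is constant near the
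ends. The two extensions agree on the side, so the term that contains the
derivative of the cutoff is negligible in a thin neighborhood. If $\delta_0$
is a small enough absolute constant, the result is a multivalued
$0.001$-conformal map on an annular neighborhood of $\partial P$. It is
smooth off $\partial P$, and it obeys~\eqref{eq:hol}.

\medskip\noindent\emph{Step 2: extension to the interior.}
By the Riemann mapping theorem, there is a conformal coordinate $\xi$ that
maps the interior of $P$ onto a disk $|\xi|<R$ with $R>1$. Scale it so that
the circle $S=\{|\xi|=1\}$ and everything outside it lie in the neighborhood
from Step 1. Near $S$ we have $|w_{\bar\xi}|\le0.002|w_\xi|$. Write
$\xi=e^{i\vartheta}$ on $S$, and define $g(\vartheta)\ne0$ by $dw=g\,d\xi$
along $S$. Then $g(\vartheta+2\pi)=\rho g(\vartheta)$. Hence $g^6$ is single
valued, and $g^6=\xi^{\nu}e^{f}$ with $\nu\in\Z$ and $f$ continuous on $S$.

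Approximate $f$ uniformly by a Laurent polynomial $\tilde f$. For large $M$,
the rational function $\xi^\nu(1+\tilde f/M)^M$ is close to $g^6$ on $S$ and
has no zero or pole in the annulus $\mathcal A=\{1/2\le|\xi|\le2\}$. Split
its multiple zeros and poles by tiny displacements. In this way we get
rational functions $Q_n\to g^6$, uniformly on $S$, whose finite zeros and
poles are simple and lie outside $\mathcal A$. Let $\tilde g_n$ be the branch
of $Q_n^{1/6}$ along $S$ that tends to $g$. Let $W_n$ be its primitive that
agrees with $w$ at $\vartheta=0$. For large $n$,
\[
  W_n(\vartheta+2\pi)=\rho W_n(\vartheta)+t_n,\qquad t_n\to t .
\]

I claim that we can arrange $t_n=t$. If $\rho\ne1$, add the constant
$(t-t_n)/(1-\rho)$ to $W_n$. If $\rho=1$, then $t=\oint_S g\,d\xi$. The Cauchy
integral $\oint_S g\,d\xi/(\xi-x)$ is nonzero at some interior point $x$ of
$\mathcal A$ off $S$, since otherwise every Fourier coefficient of $g$ would
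vanish. For $y$ near $x$, consider the holomorphic functions
\[
  \Phi_n(y)=\oint_S\tilde g_n\left(\frac{\xi-y}{\xi-x}\right)^{1/6}d\xi-t .
\]
They converge uniformly to a function that has a simple zero at $x$. By
Hurwitz's theorem, $\Phi_n(y_n)=0$ for some $y_n\to x$. Replace $Q_n$ by
$Q_n\cdot(\xi-y_n)/(\xi-x)$. The zeros and poles remain simple, and the claim
is proved.

Now $E_n=W_n-w$ on $S$ satisfies $E_n(\vartheta+2\pi)=\rho E_n(\vartheta)$ and
tends to $0$ in $C^1$. Fix a smooth cutoff $\chi$ with $\chi(1)=1$ and with
support close to $1$. For $|\xi|\ge1$, add $\chi(|\xi|)E_n(\vartheta)$ to $w$.
This preserves~\eqref{eq:hol} and changes nothing near $\partial P$. Fix $n$
so large that $|w_{\bar\xi}|\le0.003|w_\xi|$ still holds where $w$ has
changed. Inside $S$, use the local primitives of the sixth roots of $Q_n$ as
charts. The inner and outer charts agree on $S$. At a point of $S$, the outer
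derivative $Dw$ and the inner derivative $\lambda$ agree on the tangent
direction, so $\|Dw-\lambda\|=2|w_{\bar\xi}|\le0.007|\lambda|$.

We now have $0.01$-conformal charts on $P$, except at the zeros and poles of
$Q_n$ inside $S$, which I call \emph{cone points}. Any two charts differ
locally by a power of $\zeta$ and a translation.

\medskip\noindent\emph{Step 3: the cone points.}
Near a cone point $p$, the chart that tends to $0$ at $p$ has the form
$(z-p)^{\kappa/6}h(z)$. Here $h$ is holomorphic, $h(p)\ne0$, and $\kappa$ is
$7$ at a zero and $5$ at a pole. Replace $h$ by
$h(p)+\chi(|z-p|/r)(h-h(p))$, where $\chi$ is now a smooth function that is
$0$ on $[0,1]$ and $1$ on $[2,\infty)$. The relative change in the derivative
of the chart is $O(r)$. For small $r$, all charts are $0.02$-conformal, and
the chart near $p$ is exactly $h(p)(z-p)^{\kappa/6}$.

\medskip\noindent\emph{Step 4: rational translations.}
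Cover $P$, minus the cone points, by finitely many convex open sets $U_i$
with charts $w_i$, as follows.
\begin{itemize}
\item Cover $\partial P$ by small disks that carry branches of the map from
Step 1.
\item At each cone point, take four small open half-disks that carry branches
of $h(p)(z-p)^{\kappa/6}$.
\item Cover the rest by disks whose closures avoid $\partial P$ and the cone
points.
\end{itemize}
On each nonempty $U_i\cap U_j$ we have $w_i=\rho_{ij}w_j+t_{ij}$ with
$\rho_{ij}^6=1$. Whenever $U_i\cap U_j\cap U_k$ is nonempty,
\begin{equation}\label{eq:cocycle}
  t_{ik}=\rho_{ij}t_{jk}+t_{ij}.
\end{equation}
For two boundary disks, $t_{ij}\in\Q(\zeta)$ by~\eqref{eq:hol}. For two
half-disks at the same cone point, $t_{ij}=0$. Keep these values fixed, and
regard~\eqref{eq:cocycle} as a linear system for the other $t_{ij}$. The
system is defined over $\Q(\zeta)$, and it has a complex solution. Since
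$\Q(\zeta)$ is dense in $\mathbb{C}$, it has solutions $t'_{ij}\in\Q(\zeta)$
arbitrarily close to that one.

Take a smooth partition of unity $\{\chi_k\}$ subordinate to the cover, and
put
\[
  w_i'=w_i+\sum_k\chi_k\,(t'_{ik}-t_{ik})\qquad\text{on }U_i .
\]
By~\eqref{eq:cocycle}, $w_i'=\rho_{ij}w_j'+t'_{ij}$. The corrections vanish
near $\partial P$ and near the cone points, because only fixed values occur
there. On the compact remainder of $P$, they are as small in $C^1$ as we
wish. So we may assume that the charts $w_i'$ are $0.05$-conformal on $P$.

\medskip\noindent\emph{Step 5: the triangulation.}
Let $N$ be large and such that all $t'_{ij}$ and the images of all corners
lie in the lattice $\frac1N\Z[\zeta]$. Every change of chart preserves the
tiling of the plane by the equilateral triangles of this lattice. The sides
of $P$ are mapped to lattice lines, and the corners and cone points to
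lattice points. So the tiling pulls back to a triangulation of $P$ by curved
triangles, whose diameters tend to $0$ as $N$ grows. The cone points have
degree $\kappa$. Since the charts are affine on each side $e$, that side is
divided into $Nm_e$ equal parts.

Replace each curved triangle by the straight triangle with the same vertices.
Near a cone point $p$, the inverse of the chart is
$z=p+\mathrm{const}\cdot w^{6/\kappa}$. So the triangles at $p$ form a regular
star. By Lemma~\ref{lem:power}, the other triangles in this neighborhood are
positively oriented and have angles in $[54\dg,66\dg]$. For large $N$, each
remaining triangle lies in a disk on which a chart $w$ satisfies
\[
  |w(z)-w(z')-\lambda(z-z')|\le0.05\,|\lambda||z-z'| .
\]
After multiplication by $\lambda$, each of its directed edges is therefore
within $\arcsin0.05<3\dg$ of the direction of the corresponding lattice edge.
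So this triangle, too, is positively oriented with angles in $[54\dg,66\dg]$.
By Lemma~\ref{lem:degree}, the straight triangles triangulate $P$. For large
$N$, the stars are disjoint from one another and from $\partial P$.
\end{proof}

\subsection{Polygons with General Fans}

Cutting a small copy of a fan off a corner creates new corners. The next
lemma rests on the fact that their fans are closer to equilateral than the
old one.

\begin{lemma}\label{lem:contract}
If $d(\tau)\le0.34$, then the shapes $\sqrt{\tau-1}$ and
$\sqrt{\tau/(1-\tau)}$ have distortion at most $\frac23d(\tau)$.
\end{lemma}

\begin{proof}
The maps $\tau\mapsto\tau-1$ and $\tau\mapsto\tau/(1-\tau)$ are hyperbolic
isometries that send $\zeta$ to $\zeta^2$. The square root maps the upper
half-plane into itself and sends $\zeta^2$ to $\zeta$, with hyperbolic
derivative $1/2$ there. In the disk model centered at $\zeta$, each of the
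two compositions is thus a holomorphic self-map $f$ with $f(0)=0$ and
$|f'(0)|=1/2$. The point $\mu$ that represents $\tau$ has
$|\mu|=\tanh(d(\tau)/2)\le0.17$. The Schwarz--Pick lemma, applied to
$f(\mu)/\mu$, gives
\[
  |f(\mu)|\le|\mu|\,\frac{|\mu|+1/2}{1+|\mu|/2}\le\frac23|\mu| .
\]
The lemma follows because $\operatorname{artanh}$ is convex on $[0,1)$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $P$ be a weighted polygon with a fan of distortion at most $0.34$ at each
corner, and let $\epsilon>0$. For sufficiently divisible $N$, it has an
$N$-triangulation in which every triangle is of one of three kinds.
\begin{enumerate}
\item[(i)] It belongs to a regular star. The stars are disjoint from one
another and from $\partial P$.
\item[(ii)] Its angles lie in $[54\dg,66\dg]$.
\item[(iii)] It lies within $\epsilon$ of a corner of $P$. It is similar to a
member of the fan at that corner, or its distortion is at most $2/3$ of the
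distortion of that fan.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a corner $z$ with fan $\tau_1,\dots,\tau_n$. Put $u_0=u$ and
$u_i=u_{i-1}\tau_i$, so that $u_n=u^*$. For a small rational $s>0$, cut off
the triangles $(z,\,z+su_{i-1},\,z+su_i)$. Give each new side weight $s$, and
subtract $s$ from the weights of the two shortened sides, whose spacings then
do not change. The new corners have the following fans.
\begin{itemize}
\item At $z+su_0$, the two spacing vectors are $u_0$ and $u_1-u_0$, with
ratio $\tau_1-1$. Take two copies of $\sqrt{\tau_1-1}$.
\item At $z+su_n$, they are $u_{n-1}-u_n$ and $u_n$, with ratio
$\tau_n/(1-\tau_n)$. Take two copies of its square root.
\item At $z+su_i$ with $0<i<n$, they are $u_{i-1}-u_i$ and $u_{i+1}-u_i$, and
$u_i$ lies between them. Take two copies of $\sqrt{\tau_i/(1-\tau_i)}$ and
two copies of $\sqrt{\tau_{i+1}-1}$.
\end{itemize}
By Lemma~\ref{lem:contract}, each new fan has at most $2/3$ of the distortion
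of the old one.

Do this at all corners, and repeat. After finitely many rounds, all fans have
distortion at most $\delta_0$. Choose the numbers $s$ so small that a simple
polygon remains after each round and that every removed triangle is within
$\epsilon$ of the corner of $P$ from which it descends. Apply
Lemma~\ref{lem:fill} to the last polygon. Divide each triangle that was
removed with parameter $s$ into $(Ns)^2$ similar triangles. For sufficiently
divisible $N$, these pieces form an $N$-triangulation of $P$.
\end{proof}

\subsection{The Angles near an Input Vertex}

\begin{lemma}\label{lem:tip}
Let $0<\psi\le90\dg$, and let $K$ be the corresponding depth. In the tip of
depth $K$ of a wedge of angle $\psi$, all angles lie between $\psi$ and
$90\dg-\psi/2$.
\end{lemma}

\begin{proof}
The triangle at the apex is isosceles with angles $\psi$ and $90\dg-\psi/2$.
Suppose that $K\ge2$, so that $\psi<60\dg$, and let $1\le j<K$. Put
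$e=e_0-e_1$, so that $|e|=2\sin(\psi/2)$. The definition of $K$
and~\eqref{eq:sigma} give $\Delta_j>\sigma_j|e|\ge\sigma_{j+1}|e|$. For
$0\le i\le j$,
\[
  p_{j+1,i}-p_{j,i}=\Delta_je_0+ye,\qquad
  y=i(\sigma_j-\sigma_{j+1})\in[0,\,\sigma_{j+1}-\Delta_j].
\]
The angle between this vector and $e$ decreases as $y$ grows. It is
$90\dg-\psi/2$ for $y=0$. For the largest $y$, the vector is
$\Delta_je_1+\sigma_{j+1}e$. The first summand makes the angle $90\dg+\psi/2$
with $e$ and is longer than the second, so the sum makes an angle of at least
$45\dg+\psi/4$ with $e$. By symmetry, the same bounds hold for the angle
between $p_{j+1,i+1}-p_{j,i}$ and $-e$.

Every triangle between the chords $j$ and $j+1$ has one side of each of these
two families and a third side parallel to $e$. So two of its angles lie in
$[45\dg+\psi/4,\,90\dg-\psi/2]$, and the third lies in
$[\psi,\,90\dg-\psi/2]$. Finally, $45\dg+\psi/4>\psi$.
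\end{proof}

The remaining triangles are perturbed in the last step of the algorithm, so
their angles need a margin.

\begin{lemma}\label{lem:front}
There is an absolute constant $\epsilon_0>0$ with the following property. Let
$\theta_0\le\psi\le90\dg$, let $K$ be the depth for $\psi$, and let
$|\psi'-\psi|$ be small enough in terms of $\theta_0$. Then the shape $\tau$
in~\eqref{eq:tau} has $d(\tau)\le0.34$. The angles of $\tau$, and those of
every triangle of distortion at most $\frac23d(\tau)$, lie in $I(\psi)$ at
distance at least $\epsilon_0$ from its end points.
\end{lemma}

\begin{proof}
First let $\psi'=\psi$. Write $\tau=e^{x+iA}$, where $A=45\dg+\psi/4$. If
$\psi<60\dg$, then $0\le x<\frac12\log(1/q)<0.0257$. If $\psi\ge60\dg$, then
$K=1$ and $0\le x=\frac12\log(2\sin(\psi/2))<0.1733$. The numerator
of~\eqref{eq:cosh} can be bounded above and its denominator below at the ends
of these ranges, which gives
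\[
\begin{array}{c|ccc}
 \psi & (0\dg,30\dg) & [30\dg,60\dg) & [60\dg,90\dg]\\ \hline
 \cosh d(\tau)-1\le & 0.057 & 0.013 & 0.032\\
 d(\tau)\le & 0.338 & 0.162 & 0.254
\end{array}
\]
If $\psi\ge30\dg$, then $\frac23d(\tau)<0.17$, and~\eqref{eq:angles} gives
angles in $[51.9\dg,68.8\dg]$, which is interior to $J$. If $\psi<30\dg$,
then $\frac23d(\tau)<0.227$, and the angles lie in $[49\dg,72\dg]$, while
$I(\psi)\supset[30\dg,75\dg]$.

It remains to treat $\tau$ itself. By the law of tangents, its angles are $A$
and $90\dg-A/2\pm D$, where $\tan D=\tanh(x/2)\cot(A/2)$.

Let $\psi<60\dg$. Then $D<1.8\dg$, so the last two angles lie in
$[58\dg,69.3\dg]$. The angle $A$ is below $60\dg$ and exceeds
$\min(\psi,360\dg/7)$ by more than $6\dg$.

Let $\psi=60\dg+y$, with $y\ge0$ measured in radians. Since
$dx/d\psi=\frac14\cot(\psi/2)\le\sqrt3/4$ and $\cot(A/2)\le\sqrt3$, we get
$D\le\tan D\le3y/8$. For $y>0$, this gives $D<3y/8$. So all three angles are
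at most $60\dg+y/4\le67.5\dg$, and for $y>0$ they exceed
$60\dg-y/2=90\dg-\psi/2$. For $y=0$, the triangle is equilateral. Thus the
angles are interior to $I(\psi)$ for every $\psi$ in the compact interval
$[60\dg,90\dg]$, and they have a uniform margin there.

Replacing $\psi$ by $\psi'$ in~\eqref{eq:tau} changes $A$ by
$|\psi'-\psi|/4$ and $x$ by $O(|\psi'-\psi|/\theta_0)$. All the bounds have
room to spare, so the lemma follows by uniform continuity.
\end{proof}

\subsection{Angle Bounds and Size Optimality}\label{sec:thms}

\begin{theorem}\label{thm:refine}
Let $\T_0$ be a mesh of $X$ with all angles at least $\theta_0$, and let the
input angles be divided as in~\eqref{eq:psi}. Then $X$ has a mesh $\T$ with
the following properties, where $C,c>0$ depend only on $\theta_0$.
\begin{enumerate}
\item[(i)] Every triangle of $\T$ either has its angles in $J$, or lies in a
sector at an input vertex $v$, within $\ell_v/10$ of $v$, and has its angles
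in the interval $I(\psi)$ of that sector.
\item[(ii)] The triangles of $\T$ can be assigned to the triangles $T$ of
$\T_0$, at most $C$ to each, so that those assigned to $T$ lie within
$\diam T$ of $T$ and have sides of length at least $c\diam T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Run the algorithm of Section~\ref{sec:alg}. For small $\eta$,
Lemma~\ref{lem:front} shows that Lemma~\ref{lem:cut} applies to every $P_T$.
Choose $\epsilon$ so that the triangles of kind (iii) at corners of kinds (a)
and (b) stay within $\ell_v/20$ of the vertex $v'$ concerned. I may assume
that $\epsilon_0\le0.4\dg$. By Lemma~\ref{lem:front} and~\eqref{eq:angles},
each model triangle outside the tips and the stars has its angles in its
required interval, $J$ or $I(\psi)$, with margin $\epsilon_0$. All these
angles are at least $44\dg$.

Next consider the last step. Rounding moves each vertex by at most
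$\eta\ell_v$, so $\|DH_0-\Id\|\le C\eta$ and $\|DL_v-\Id\|\le C\eta$. Since
$H_0$ and $L_v$ agree at $v'$, we have $|L_v-H_0|\le C\eta\ell_v$ on the
support of $\chi_v$. These supports are disjoint. Therefore
\begin{equation}\label{eq:H}
  \|DH-\Id\|\le C\eta\quad\text{almost everywhere},
\end{equation}
where $C$ does not depend on $\eta$, on $N$, or on the templates. There are
three cases.

On the tips, $H=L_v$. So a tip of the model is mapped affinely onto the tip
of the same depth in a wedge of angle exactly $\psi$. By Lemma~\ref{lem:tip},
the resulting triangles have their angles in $I(\psi)$.

Each regular star is only translated, so its angles stay in $J$.

For every other triangle, \eqref{eq:H} shows that $H$ changes each edge
vector by at most $C\eta$ times its length. The exceptional rule for an outer
vertex $z$ of a star with center $p$ moves $z$ by a further $C\eta|z-p|$ at
most. The triangles around $z$ have angles of at least $44\dg$, so all their
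sides are comparable to $|z-p|$. Hence the triangle keeps its orientation,
and its angles change by at most $C\eta$. Fix $\eta$ so that
$C\eta<\epsilon_0$. Then all angles lie in the required intervals.

Both $H_0$ and $L_v$ map a constrained edge of the model into the line of the
corresponding edge of $\T_0$. So $H$ maps the first edge onto the second, and
it does so monotonically by~\eqref{eq:H}. No vertex of a star lies on a
constrained edge. By Lemma~\ref{lem:degree}, $\T$ is a mesh of $X$. The
sectors at Steiner vertices of $\T_0$ have $I(\psi)=J$, so (i) holds.

Since $\eta$ depends only on $\theta_0$, so do the finite list of types, the
number $N$, and the templates. Assign the triangles that come from $P_T$ to
$T$, and those that come from a tip at $v$ to any triangle at $v$. Finiteness
of the list gives (ii).
\end{proof}

\begin{theorem}\label{thm:graded}
Let $72\dg\le\omega\le90\dg$, and put $\psi=\alpha/\lceil\alpha/\omega\rceil$
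for each input angle $\alpha$. Every PSLG has a nonobtuse, truly Delaunay,
$\gamma$-graded mesh with the following property. Every triangle either has
its angles in $J$, or lies in a sector at an input vertex $v$, within
$\LFS(v)/10$ of $v$, and has its angles in $I(\psi)$. The constant $\gamma>0$
depends only on the smallest angle between two segments, measured inside or
outside $\Omega$.
\end{theorem}

\begin{proof}
Enclose $X$ in a square so large that the local feature size on $\Omega$ does
not change, and take the square as the domain. Let $\T_0$ be the mesh from
Fact~\ref{fact:mpw}. For every sector, $\min(\alpha,36\dg)\le\psi\le90\dg$.
So Theorem~\ref{thm:refine} applies after $\theta_0$ is decreased to at most
$36\dg$.

No interval $I(\psi)$ extends beyond $90\dg$, so the resulting mesh is
nonobtuse. The two angles opposite any interior edge then sum to at most
$180\dg$. Since the square is convex, the mesh is a Delaunay triangulation of
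its vertices. An open disk of radius $\ell_v$ about $v$ meets only features
that contain $v$, so $\ell_v\le\LFS(v)$.

Let $p$ be a vertex of a triangle that is assigned to $T$. The Lipschitz
property gives $\LFS(p)\le(2+1/\gamma_0)\diam T$, and the sides of that
triangle have length at least $c\diam T$. So the mesh is graded. Finally,
delete the triangles outside $\Omega$.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Let $I=[a,b]$ with $0<a\le360\dg/7$ and $b\ge72\dg$. For every PSLG $X$, the
following statements are equivalent.
\begin{enumerate}
\item[(i)] $X$ has an $I$-mesh.
\item[(ii)] For every input angle $\alpha$, there is an integer $k\ge1$ such
that $\alpha/k$ is admissible for $I$.
\item[(iii)] $X$ has a nonobtuse, truly Delaunay $I$-mesh that is
$\gamma$-graded, with $\gamma$ as in Theorem~\ref{thm:graded}.
\item[(iv)] $X$ has a nonobtuse $I$-mesh with at most $C(a)$ times as many
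triangles as any mesh of $X$ whose angles are all at least $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (iii) and (iv) implies (i). An $I$-mesh divides each input angle into
admissible angles, and their average is admissible by~\eqref{eq:adm}. So (i)
implies (ii).

Assume (ii). Put $\omega=\min(90\dg,\,b,\,180\dg-2a)$, which is at least
$72\dg$, and put $\psi=\alpha/\lceil\alpha/\omega\rceil\le\omega$. I claim
that $\psi$ is admissible. Let $\alpha/k$ be admissible. If
$\alpha/k\le\omega$, then $\alpha/k\le\psi\le\omega$, and the claim follows
from~\eqref{eq:adm}. Otherwise $\omega=90\dg<\alpha/k\le180\dg-2a$. Then
$\psi>45\dg$, while the lower end of~\eqref{eq:adm} is below $45\dg$. This
proves the claim, and so $I(\psi)\subset I$ for every sector.

Theorem~\ref{thm:graded} now gives (iii). In particular, meshes with all
angles at least $a$ exist. Let $\T_0$ be one with the fewest triangles.
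Theorem~\ref{thm:refine}, with $\theta_0=a$, gives (iv).
\end{proof}

Thus the best minimum angle of a PSLG, whenever it is below $360\dg/7$, is
attained and can be read off from the list of input angles. The same holds
for the best maximum angle whenever it is above $72\dg$. Here are three
special cases.

\begin{corollary}\label{cor:cases}
Let $\phi$ be the smallest input angle of $X$. Statements (iii) and (iv) of
Theorem~\ref{thm:main} hold for each of the following intervals.
\begin{enumerate}
\item[(i)] $I=[\min(\phi,45\dg),\,90\dg]$.
\item[(ii)] $I=[\min(\phi,36\dg),\,\max(72\dg,90\dg-\phi/2)]$.
\item[(iii)] $I=J$, provided that no input angle lies in $(0\dg,360\dg/7)$,
$(72\dg,720\dg/7)$, or $(144\dg,1080\dg/7)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $\alpha/\lceil\alpha/90\dg\rceil$ lies in $[\min(\alpha,45\dg),90\dg]$
and is admissible. In (ii), $\alpha/\lceil\alpha/72\dg\rceil$ lies in
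$[\min(\alpha,36\dg),72\dg]$ and is admissible. In (iii), every angle of $J$
is admissible, and the intervals $J,2J,\dots,5J$ cover the permitted input
angles.
\end{proof}

An input angle $\phi$ forces an angle of at most $\phi$, and hence an angle
of at least $90\dg-\phi/2$, in every mesh. A right angle forces an angle of
at most $45\dg$. So the lower bound in (i) is the best one that holds for all
PSLGs with angles at least $\phi$, for every $\phi\le90\dg$. The same is true
of the upper bound in (ii), since the next theorem shows that $72\dg$ cannot
be lowered.

\subsection{The Limits of the Angle Bounds}\label{sec:sharp}

Let $X_\delta$ consist of an equilateral triangle with unit sides, its center
$p$, and one more vertex $p'$ at a small distance $\delta$ from $p$. Its input
angles are $60\dg$ and $360\dg$, so they permit every interval that contains
$60\dg$. Part (i) of the next theorem is the familiar counting argument
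(compare~\cite{Gerver,BishopOpt}).

\begin{theorem}\label{thm:sharp}
Let $I=[a,b]$ with $a>360\dg/7$ or $b<72\dg$.
\begin{enumerate}
\item[(i)] If $a<60\dg<b$, then some PSLG satisfies condition (ii) of
Theorem~\ref{thm:main} and has no $I$-mesh.
\item[(ii)] Every $I$-mesh of $X_\delta$ has at least $c\,\delta^{-c}$
triangles, where $c>0$ is absolute. In contrast, $X_\delta$ has a $J$-mesh
with $O(\log(1/\delta))$ triangles. For fixed $\gamma$ and small $\delta$, no
$I$-mesh of $X_\delta$ is $\gamma$-graded.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n_v$ be the number of triangles at a mesh vertex $v$, and let
$\chi(\Omega)$ be the Euler characteristic. Euler's formula gives
\begin{equation}\label{eq:euler}
  \sum_{v\text{ interior}}(6-n_v)+\sum_{v\in\partial\Omega}(3-n_v)=6\chi(\Omega).
\end{equation}
If $b<72\dg$, then $n_v\ge6$ at interior vertices, and $n_v\ge3$ at boundary
vertices with an angle of at least $144\dg$. If $a>360\dg/7$, then $n_v\le6$
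at interior vertices, $n_v\le3$ at boundary vertices with an angle of at most
$205\dg$, and $n_v=1$ at corners of $60\dg$.

(i) If $b<72\dg$, take a regular polygon with many sides. The left side
of~\eqref{eq:euler} would be at most $0$, and the right side is $6$. If
$a>360\dg/7$, take an equilateral triangle with such a polygon as a hole. The
left side would be at least $6$, and the right side is $0$. In both examples,
every input angle is $60\dg$ or has a third close to $60\dg$, so condition
(ii) holds.

(ii) For $X_\delta$, the right side of~\eqref{eq:euler} is $6$. In both cases
this forces $n_v=6$ in the interior, $n_v=3$ on the sides, and $n_v=1$ at the
corners. Replace every triangle of the mesh by a unit equilateral one. The
result is a flat disk with three straight sides and three corners of $60\dg$,
that is, an equilateral triangle of some side $n$. So the mesh has $n^2$
triangles. Let $f$ be the piecewise affine map onto this large triangle. All
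mesh angles lie in $[36\dg,78\dg]$, so $\|Df\|^2\le C\det Df$ with an
absolute constant $C$.

Put $\mu(w)=1/\max(1,|w-f(p)|)$. For $\delta<r<1/4$, the image of the circle
$|z-p|=r$ surrounds $f(p)$ and $f(p')$, which are at least $1$ apart. If this
curve avoids the unit disk about $f(p)$, its $\mu$-length is at least $2\pi$.
Otherwise it has an arc of length $1/2$ on which $\mu\ge2/3$. So its
$\mu$-length is always at least $1/3$. By the Cauchy--Schwarz inequality,
\[
  \frac1{9}\le2\pi r\int_{|z-p|=r}\mu(f)^2\,\|Df\|^2\,|dz| .
\]
Dividing by $r$ and integrating over $r$ yields
\[
  \frac19\log\frac1{4\delta}\le2\pi C\int_{|w-f(p)|\le n}\mu^2
  =2\pi C\,(\pi+2\pi\log n).
\]
This is the lower bound.

In a $\gamma$-graded mesh with angles bounded below, every triangle
contributes at least a positive constant to $\int_\Omega\LFS^{-2}$. For
$X_\delta$, the function $\LFS(z)$ is at least a constant multiple of
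$\delta+|z-p|$, so the integral is $O(\log(1/\delta))$. This bounds the size
of the $J$-mesh from Corollary~\ref{cor:cases}(iii), and it rules out graded
$I$-meshes for small $\delta$.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:sharp} identify the intervals for which
the input angles alone guarantee a size-optimal mesh. They are exactly the
intervals that contain $[360\dg/7,72\dg]$. The barrier at $30\dg$ in earlier
guarantees therefore belongs to the methods and not to the problem.

The algorithm is not practical as it stands. For fixed $\theta_0$, it
performs a bounded number of operations on each element of $\T_0$, using a
finite table. However, I have only proved that the table exists. I have no
numerical bound on $N$, and the construction presumably makes it very large.
A computer search for small templates would be worthwhile, even for a wider
interval such as $[45\dg,90\dg]$.

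Three other questions remain open here. First, my constants deteriorate as
the smallest input angle tends to zero, and I have not estimated the rate.
Second, the exceptional triangles at a sharp vertex are bounded in number,
but they do not all contain that vertex, so the best constant in the theorem
of~\cite{BishopPSLG} is not determined. Third, for intervals that do not
contain $J$, some PSLGs still have meshes, and I do not know how to recognize
them in general.

\begin{appendices}
\section{Two Elementary Lemmas}

\begin{lemma}\label{lem:power}
Let $\beta\in\{6/5,6/7\}$. Apply $w\mapsto w^\beta$ to the vertices of the
triangles of the lattice $\Z[\zeta]$ in the sector $0\le\arg w\le60\dg$. Every
triangle other than $(0,1,\zeta)$ becomes a positively oriented triangle with
angles in $[54\dg,66\dg]$.
\end{lemma}

\begin{proof}
The triangle $(1,1+\zeta,\zeta)$ becomes a positively oriented isosceles
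triangle with apex angle
\[
  2\arctan\frac{\sin(\beta\cdot30\dg)}{3^{\beta/2}-\cos(\beta\cdot30\dg)} .
\]
This is $55.2\dg$ for $\beta=6/5$ and $63.6\dg$ for $\beta=6/7$, to one
decimal place.

In any other triangle, each edge subtends at most $30\dg$ at the origin.
Indeed, the edges from $1$ and $\zeta$ to $1+\zeta$ subtend exactly $30\dg$,
and all remaining edges have an end point of modulus at least $2$. So
$\arg w$ varies over an interval of length at most $30\dg$ on the triangle.
For an edge from $w_0$ to $w_1$,
\[
  \frac{w_1^\beta-w_0^\beta}{w_1-w_0}
  =\beta\int_0^1\bigl(w_0+s(w_1-w_0)\bigr)^{\beta-1}ds .
\]
Hence the three edges are rotated by angles that lie in one interval of
length at most $|\beta-1|\cdot30\dg\le6\dg$.
\end{proof}

The last lemma is the standard degree argument.

\begin{lemma}\label{lem:degree}
Let $f$ be a continuous map from a triangulated compact oriented surface to
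the plane that is affine, nondegenerate, and orientation preserving on each
triangle. Suppose that $f$ maps the boundary of the surface onto the
positively oriented boundary of $\Omega$, one-to-one except for identifying
the copies of pinched vertices. Then the images of the triangles triangulate
$\Omega$.
\end{lemma}

\begin{proof}
Consider a point that is not on the image of an edge. Its number of preimages
equals the winding number of $\partial\Omega$ about it, which is $1$ in
$\Omega$ and $0$ outside. So the image triangles cover exactly $\Omega$ and
have disjoint interiors. The map $f$ is open at every interior point of the
surface, since the triangles on an edge are mapped to opposite sides of it
and the triangles at a vertex wind around its image at least once. If an
interior point had the same image as another point, some open set would
therefore be covered twice. So $f$ is injective, apart from the stated
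identifications.
\end{proof}
\end{appendices}

\end{document}
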